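\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\spi}{\ensuremath{\mathsf{s}\pi^{+}}}
\newcommand{\lam}{\ensuremath{\lambda^{\ell}_{\mathtt{C}}}}
\newcommand{\pl}{\mathbin{|}}
\newcommand{\res}[1]{(\nu #1)}
\newcommand{\fwd}[2]{[#1\leftrightarrow #2]}
\newcommand{\out}[2]{\overline{#1}[#2]}
\newcommand{\some}[1]{\overline{#1}.\mathtt{some}}
\newcommand{\none}[1]{\overline{#1}.\mathtt{none}}
\newcommand{\nones}[1]{\mathtt{none}(#1)}
\newcommand{\wait}[2]{#1.\mathtt{some}_{#2}}
\newcommand{\bag}[1]{\lbag #1\rbag}
\newcommand{\shr}[2]{[#1\leftarrow #2]}
\newcommand{\isub}[2]{\langle\!\langle #1/#2\rangle\!\rangle}
\newcommand{\esub}[2]{\langle\!|#1/#2|\!\rangle}
\newcommand{\fail}{\mathtt{fail}}
\newcommand{\enc}[1]{\llbracket #1\rrbracket}
\newcommand{\sta}[1]{\llparenthesis #1\rrparenthesis}
\newcommand{\mrk}[1]{\lceil #1\rceil}
\newcommand{\plug}[2]{#1\langle #2\rangle}
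\newcommand{\lock}{\Rrightarrow}
\newcommand{\tot}{\rightrightarrows}
\newcommand{\red}{\longrightarrow}
\newcommand{\br}{\mathsf{br}}
\newcommand{\fv}{\mathsf{fv}}
\newcommand{\fn}{\mathsf{fn}}
\newcommand{\Res}{\mathsf{Res}}
\newcommand{\Arg}{\mathsf{Arg}}
\newcommand{\tl}{\widetilde}
\newcommand{\cC}{\mathtt{C}}
\newcommand{\cD}{\mathtt{D}}
\newcommand{\cN}{\mathtt{N}}
\newcommand{\Nd}{{\textstyle\bigsqcap}}
\newcommand{\rl}[1]{\textup{\textsf{#1}}}

\title{Non-deterministic Functions as Processes,\\ in Lock-step}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Non-deterministic Functions as Processes, in Lock-step}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We revisit the translation of a resource $\lambda$-calculus into a session-typed $\pi$-calculus due to Van den Heuvel, Paulus, Nantes-Sobrinho, and P\'erez.
Their main theorem asserts completeness, weak soundness, and success sensitivity.
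Its proof treats the summands of a choice as moving together, which their reduction rules do not enforce.
We obtain three results.
First, the theorem is false as stated: completeness and weak soundness both fail on closed terms.
Second, once summands do move in lock-step, the same translation satisfies all three criteria.
The proof is short: it lists the reachable states, and needs no types, confluence, or termination.
Finally, for the original semantics we deduce success sensitivity, and branch-by-branch forms of the other two criteria.
\end{abstract}

\section{Introduction}

This paper is about proving \emph{functions-as-processes}~\cite{Milner} correct when evaluation involves commitment.
In the resource calculus \lam{} of Van den Heuvel et al.~\cite{HPNP}, a function is applied to a \emph{bag} of terms, and a variable in head position fetches any one of them.
Their translation into the session calculus \spi{} expresses this by a choice among all assignments of resources to variables.
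The \emph{lazy} semantics of \spi{} narrows that choice down as resources are fetched.

The main theorem of~\cite{HPNP} (Theorem~6 there) says that the translation is correct up to structural congruence.
Its proof is a long calculation with processes.
Completeness is checked rule by rule, and the runs are computed again for weak soundness, inside nested inductions on terms and on the number of reductions.
We set out to simplify this proof.
We cannot prove the statement exactly as published, because it does not hold.

To see the difficulty, let $K$ be a term with head variable $x_1$, and let $N=K\esub{\bag{A_1,A_2}}{x_1,x_2}$.
Writing $\sqcap$ for choice, and $R_i$ for a process offering $A_i$ on the name $z_i$, the translation of $N$ is
\[
\res{z_1}\Big(R_1\pl\res{z_2}\big(R_2\pl(\enc{K}_u\{z_1/x_1,z_2/x_2\}\sqcap\enc{K}_u\{z_2/x_1,z_1/x_2\})\big)\Big).
\]
A synchronization on $z_i$ fetches $A_i$ and discards the other summand, as intended.
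Now place $N$ under a second substitution with two resources.
The translation contains two copies of the process above, and the lazy rules let one copy fetch $A_1$ while the other fetches $A_2$.
The result need not represent any term.

The proof in~\cite{HPNP} does not meet this run, because it reduces all summands alike and keeps restrictions outside choices.
We turn that practice into a definition.
A process is read as a set of \emph{branches}, and a step is taken by all branches that can take it.
This repairs the theorem and removes most of its proof.
An evaluation context becomes a collection of passive processes, so the head of a term determines what can happen next, and one calculation gives both completeness and soundness.

\paragraph*{Contributions.}
We leave the translation of~\cite{HPNP} unchanged, and give:

\smallskip\noindent
(\S\,\ref{s:pi}) A \emph{lock-step} semantics for \spi, which reaches the same branches as the lazy semantics (Theorem~\ref{t:same}).

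\smallskip\noindent
(\S\,\ref{s:trans}) Counterexamples to the published theorem (Proposition~\ref{p:false}); a short proof of all three criteria under the lock-step semantics (Theorem~\ref{t:main}); and its consequences for the lazy semantics (Theorem~\ref{t:lazy}).

\smallskip\noindent
We recall \lam{} in \S\,\ref{s:lambda} and discuss earlier work in \S\,\ref{s:disc}.
Appendix~\ref{a:main} is the whole proof of Theorem~\ref{t:main}.
Appendix~\ref{a:lazy} is needed only for the comparison with the lazy semantics.
We use definitions from~\cite{HPNP}, but none of its results.

\section{A Session $\pi$-calculus with Two Semantics for Choice}\label{s:pi}

\subsection{Syntax and Lazy Semantics}

We recall \spi{} without labeled selection and branching, which the translation never produces.
Processes $P,Q$ and \emph{threads} $T$ are given by
\begin{align*}
P,Q ::={}& \mathbf{0} \;\mid\; (P\pl Q) \;\mid\; \res{x}(P\pl Q) \;\mid\; P\sqcap Q \;\mid\; T\\
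T ::={}& \out{x}{y};(P\pl Q) \;\mid\; x(y);P \;\mid\; \out{x}{} \;\mid\; x();P \;\mid\; \fwd{x}{y}\\
 &\mid\; \some{x};P \;\mid\; \none{x} \;\mid\; \wait{x}{\tl w};P \;\mid\; \checkmark_{\!x}
\end{align*}
Output and input bind $y$, and $x$ is the \emph{subject} of each prefix.
We call $\wait{x}{\tl w};P$ a \emph{waiting} thread, and write $\nones{\tl w}$ for $\none{w_1}\pl\cdots\pl\none{w_n}$.
The typing of the success process is left implicit in~\cite{HPNP}.
We record the name it stands for, and regard $\checkmark_{\!x}$ as a prefix with no partner.

Structural congruence ($\equiv$) is generated by $\alpha$-conversion, symmetry of forwarders and of $\res{x}(P\pl Q)$, the commutative monoid laws for $\pl$ and $\mathbf 0$, associativity, commutativity and idempotence of $\sqcap$, and
\begin{align*}
\res{x}((P\pl Q)\pl R)&\equiv\res{x}(P\pl R)\pl Q && x\notin\fn(Q),\\
\res{x}(\res{y}(P\pl Q)\pl R)&\equiv\res{y}(\res{x}(P\pl R)\pl Q) && x\notin\fn(Q),\ y\notin\fn(R).
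\end{align*}

\paragraph*{Reduction Rules.}
Let $\cN::=[\cdot]\mid(\cN\pl P)\mid\res{x}(\cN\pl P)\mid\cN\sqcap P$, and let $\cC,\cD$ range over contexts built without the last clause.
The lazy semantics $\leadsto$ has five axioms:
{\small
\begin{align*}
\rl{Id}\quad&\res{x}\big(\Nd_i\cC_i[\fwd{x}{y}]\pl Q\big)\leadsto\Nd_i\cC_i[Q\{y/x\}]\\
\rl{Com}\quad&\res{x}\big(\Nd_i\cC_i[\out{x}{y};(P_i\pl Q_i)]\pl\Nd_j\cD_j[x(z);R_j]\big)\\
&\qquad\leadsto\Nd_i\cC_i\big[\res{x}\big(Q_i\pl\res{y}(P_i\pl\Nd_j\cD_j[R_j\{y/z\}])\big)\big]\\
\rl{Close}\quad&\res{x}\big(\Nd_i\cC_i[\out{x}{}]\pl\Nd_j\cD_j[x();Q_j]\big)\leadsto\Nd_i\cC_i[\mathbf 0]\pl\Nd_j\cD_j[Q_j]\\
\rl{Some}\quad&\res{x}\big(\Nd_i\cC_i[\some{x};P_i]\pl\Nd_j\cD_j[\wait{x}{\tl w};Q_j]\big)\leadsto\res{x}\big(\Nd_i\cC_i[P_i]\pl\Nd_j\cD_j[Q_j]\big)\\
\rl{None}\quad&\res{x}\big(\Nd_i\cC_i[\none{x}]\pl\Nd_j\cD_j[\wait{x}{\tl w};Q_j]\big)\leadsto\Nd_i\cC_i[\mathbf 0]\pl\Nd_j\cD_j[\nones{\tl w}]
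\end{align*}}%
It is closed under $\equiv$ and under the contexts $\cN$, so one summand may reduce alone.
There are two further rules.
\begin{itemize}
\item \rl{Dist}: if $\res{x}(P\pl\cN[\cC[Q_1]\sqcap\cC[Q_2]])\leadsto R$, then $\res{x}(P\pl\cN[\cC[Q_1\sqcap Q_2]])\leadsto R$.
\item \rl{Prune}: if $\res{x}(P'\pl Q')\leadsto R$, where $P',Q'$ arise from $P,Q$ by deleting zero or more summands, then $\res{x}(P\pl Q)\leadsto R$, subject to a side condition.
\end{itemize}
We need only one sufficient case of that condition: the premise is an axiom, and each deleted summand is a $\cC[T]$ with $x\in\fn(T)$, where $T$ does not begin with the prefix (up to its bound name) or forwarder that the axiom displays on that side.

\subsection{Lock-step Semantics}

We keep bound names distinct from each other and from free names, except that different summands of a choice may use the same ones.
Free names are \emph{public}; names bound by restrictions and outputs are \emph{private}.

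\begin{definition}
A \emph{branch} $p$ is a finite multiset of threads, written with $\pl$.
A \emph{state} is a finite non-empty set of branches.
The state of a process is given by
\begin{gather*}
\br(\mathbf 0)=\{\emptyset\},\qquad \br(T)=\{T\},\qquad \br(P\sqcap Q)=\br(P)\cup\br(Q),\\
\br(P\pl Q)=\br(\res{x}(P\pl Q))=\{\,p\pl q : p\in\br(P),\ q\in\br(Q)\,\}.
\end{gather*}
\end{definition}
We identify $\fwd{x}{y}$ with $\fwd{y}{x}$, rename input-bound names freely, and identify states that differ by a bijective renaming of private names, the same in all branches.
Thus, a state forgets where the restrictions and unguarded choices were placed.

\begin{definition}[Lock-step Semantics]
We write $p\to_\alpha p'$ if $p$ matches the left column of the row for $\alpha$ below, and $p'$ is a branch of the right column.
\[
\begin{array}{l@{\qquad}c@{\qquad}l}
p&\alpha&\text{result}\\[2pt]
q\pl\out{x}{y};(P\pl Q)\pl x(z);R&\out{x}{y}&q\pl P\pl Q\pl R\{y/z\}\\
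q\pl\out{x}{}\pl x();Q&\out{x}{}&q\pl Q\\
q\pl\some{x};P\pl\wait{x}{\tl w};Q&\some{x}&q\pl P\pl Q\\
q\pl\none{x}\pl\wait{x}{\tl w};Q&\none{x}&q\pl\nones{\tl w}\\
q\pl\fwd{x}{y}\quad(x\text{ private})&\{y/x\}&q\{y/x\}
\end{array}
\]
For states, $B\lock B'$ if $B'=\{p' : p\in B,\ p\to_\alpha p'\}$ for some $\alpha$.
The step is \emph{total}, written $B\tot B'$, if every $p\in B$ has an $\alpha$-step.
\end{definition}
The first four rows are \emph{communications}, and their \emph{sender} is the thread with prefix~$\alpha$.
A step $\none{x}$ \emph{cancels} $x$.

The two semantics differ only in how they group branches.
When comparing them, we take each branch up to its own renaming of private names and up to $\equiv$ under prefixes.
We assume that processes are \emph{linear}, which is what remains of session typing when types are erased (\S\,\ref{a:same}).

\begin{theorem}[Same Branches]\label{t:same}
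Let $P$ be linear.
A branch belongs to $\br(Q)$ for some $Q$ with $P\leadsto^*Q$ if and only if it belongs to some $B$ with $\br(P)\lock^*B$.
\end{theorem}

\section{A Resource $\lambda$-calculus with Reduction at a Distance}\label{s:lambda}

\paragraph*{Syntax.}
Bags have the form $C=\bag{N_1,\dots,N_n}$ with $n\ge0$, and terms are
\[
M,N::=x\mid\checkmark\mid\fail^{\tl x}\mid\lambda x.M\shr{\tl x}{x}\mid M\shr{\tl x}{x}\isub{C}{x}\mid M\,C\mid M\esub{C}{\tl x}.
\]
The \emph{sharing} $M\shr{\tl x}{x}$ binds the aliases $\tl x$ in $M$, and is an occurrence of $x$.
That occurrence is bound by the abstraction or \emph{intermediate substitution} directly above it.
The \emph{explicit substitution} $M\esub{C}{\tl x}$ binds $\tl x$ in $M$ and requires $|C|=|\tl x|$.
A failure $\fail^{\tl x}$ is an occurrence of each variable in $\tl x$.

Let $\Lambda$ be the set of terms in which each variable, free or bound, occurs exactly once.
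It contains all closed well-formed terms of~\cite{HPNP}, because the well-formedness rules treat variables linearly and bind a sharing variable only directly above its sharing.
We need nothing else from intersection types.

\paragraph*{Semantics.}
Evaluation contexts are $E::=[\cdot]\mid E\,C\mid E\esub{C}{\tl x}$, and $L$ ranges over those made of explicit substitutions only.
Every term is uniquely $E[H]$, where its \emph{head} $H$ has one of the first five forms in the grammar.
Reduction is the closure of the following rules under evaluation contexts.
It preserves $\Lambda$ and free variables.
\[
\begin{array}{l@{\quad}l}
\rl{Beta}&L[\lambda x.M\shr{\tl x}{x}]\,C\red L[M\shr{\tl x}{x}\isub{C}{x}]\\[2pt]
\rl{ExSub}&M\shr{\tl x}{x}\isub{C}{x}\red M\esub{C}{\tl x}\quad\text{if $|C|=|\tl x|$ and $M$ is not a failure}\\[2pt]
\rl{Fetch}&E[x_j]\esub{C}{\tl x}\red E[N_i]\esub{C{\setminus}N_i}{\tl x{\setminus}x_j}\quad\text{if $x_j\in\tl x$, $N_i\in C$}\\[2pt]
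\rl{Fail}&R\red\fail^{\fv(R)}\quad\text{if $R=M\shr{\tl x}{x}\isub{C}{x}$ and \rl{ExSub} does not apply}\\[2pt]
\rl{Cons}&R\red\fail^{\fv(R)}\quad\text{if $R=\fail^{\tl y}\,C$ or $R=\fail^{\tl y}\esub{C}{\tl x}$}
\end{array}
\]
The last two rules abbreviate the four failure rules of~\cite{HPNP}.

\begin{remark}\label{r:source}
On two points we follow the appendix of~\cite{HPNP} rather than its main text.
The proofs there assume closed terms; we only exclude free sharing variables.
They also move arguments past substitutions by a congruence; this is our context $L$ in \rl{Beta}.
Success sensitivity needs both.
The term $\checkmark\shr{}{x}$ is successful in the sense of~\cite{HPNP}, but its translation is blocked on $x$.
Without $L$, the term $((\lambda b.(\checkmark\bag{y})\shr{}{b})\esub{\bag{\fail^\emptyset}}{y})\,\bag{}$ is stuck, but its translation succeeds.
\end{remark}

\section{Correctness of the Translation of \lam{} into \spi}\label{s:trans}

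\paragraph*{The Translation.}
Figure~\ref{f:enc} gives the translation of~\cite{HPNP}.
The summands of each choice are copies of one process, up to a permutation of variables, and we give them the same private names.
We write $\sta{M}_u$ for the state $\br(\enc{M}_u)$.

\begin{figure}[t]
\small
\begin{align*}
\Res(N,z)&=\wait{z}{\fv(N)};\enc{N}_z\\
\Arg(C,v,u)&=\wait{v}{u,\fv(C)};\out{v}{x};(\enc{C}_x\pl\fwd{v}{u})\\[4pt]
\enc{x}_u&=\some{x};\fwd{x}{u}\qquad\enc{\checkmark}_u=\checkmark_{\!u}\qquad\enc{\fail^{\tl x}}_u=\nones{u,\tl x}\\
\enc{\lambda x.M}_u&=\some{u};u(x);\enc{M}_u\\
\enc{M\,C}_u&=\res{v}(\enc{M}_v\pl\Arg(C,v,u))\\
\enc{M\isub{C}{x}}_u&=\res{x}(\enc{M}_u\pl\enc{C}_x)\\
\enc{M\esub{C}{\tl x}}_u&=\res{z_1}\big(\Res(N_1,z_1)\pl\cdots\res{z_n}(\Res(N_n,z_n)\pl\Nd_\rho\enc{M}_u\rho)\cdots\big)\\
\enc{\bag{N}\cdot C}_x&=\wait{x}{\fv(N),\fv(C)};x(y);\wait{x}{y,\fv(N),\fv(C)};\some{x};\\
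&\qquad\out{x}{z};\big(\Res(N,z)\pl(\enc{C}_x\pl\none{y})\big)\\
\enc{\bag{}}_x&=\wait{x}{\emptyset};x(y);(\some{y};\out{y}{}\pl\wait{x}{\emptyset};\none{x})\\
\enc{M\shr{}{x}}_u&=\some{x};\out{x}{y};(\wait{y}{u,\fv(M)};y();\enc{M}_u\pl\none{x})\\
\enc{M\shr{\tl x}{x}}_u&=\some{x};\out{x}{y};\big(\wait{y}{\emptyset};y();\mathbf 0\pl\some{x};\wait{x}{u,\fv(M)\setminus\tl x};\\
&\qquad\Nd_{x_i\in\tl x}\,x(x_i);\enc{M\shr{\tl x{\setminus}x_i}{x}}_u\big)\qquad(\tl x\text{ non-empty})
\end{align*}
\caption{The translation. In the clause for explicit substitution, $C=\bag{N_1,\dots,N_n}$ and $\rho$ ranges over the bijections from $\tl x$ to $z_1,\dots,z_n$.}\label{f:enc}
\end{figure}

\paragraph*{Translation Correctness.}
A term is \emph{successful} if its head is $\checkmark$.
A process or state is successful if it has an unguarded $\checkmark$, that is, if one of its branches has such a thread.
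We write $X{\Downarrow}$ if $X$ has a successful reduct.
The criteria are those of~\cite{HPNP}, which follow Gorla~\cite{Gorla}.

\begin{definition}[Correct Translation]\label{d:correct}
A translation $t$ of terms into a language with reduction $\to$ is \emph{correct} up to an equivalence $\asymp$ if it satisfies:
\begin{description}
\item[Completeness:] if $M\red^*M'$, then $t(M)\to^*X\asymp t(M')$ for some $X$.
\item[Weak Soundness:] if $t(M)\to^*X$, then $M\red^*M'$ and $X\to^*X'\asymp t(M')$ for some $M'$ and $X'$.
\item[Success Sensitivity:] $M{\Downarrow}$ if and only if $t(M){\Downarrow}$.
\end{description}
\end{definition}

The theorem of~\cite{HPNP} asserts that $\enc{\cdot}_u$ is correct under $\leadsto$, up to $\equiv$.
In \S\,\ref{a:false} we show:

\begin{proposition}\label{p:false}
Under $\leadsto$ and up to $\equiv$, the translation $\enc{\cdot}_u$ is neither weakly sound nor complete, even on closed well-formed terms.
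\end{proposition}

Weak soundness fails because summands reduce independently.
Completeness fails because \rl{Com} copies the receiver into each summand of the sender, and $\equiv$ cannot merge the copies again.
The lock-step semantics removes both causes, which gives our main result.

\begin{theorem}[Correctness under $\lock$]\label{t:main}
The translation $\sta{\cdot}_u$ of $(\Lambda,\red)$ is correct under $\lock$, up to equality of states.
In weak soundness, the steps from $X$ to $X'$ can be taken total.
\end{theorem}

The proof (Appendix~\ref{a:main}) shows that a reachable state is of one of three kinds: the translation of a reduct, a stage in the deterministic protocol of one redex, or a stage in the propagation of a failure.
Delayed forwarders and leftover threads are kept in this description, so their interleavings need no separate cases.

Together with Theorem~\ref{t:same}, this gives the following for the original semantics (\S\,\ref{a:transfer}).

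\begin{theorem}[Branch-wise Correctness under $\leadsto$]\label{t:lazy}
Let $M\in\Lambda$.
\begin{enumerate}
\item If $M\red^*M'$, then $\enc{M}_u\leadsto^*P$ for some $P$ with $\sta{M'}_u\subseteq\br(P)$.
\item If $\enc{M}_u\leadsto^*P$, then $P\leadsto^*P'$ for some $P'$ with $\br(P')\subseteq\bigcup_{M\red^*M'}\sta{M'}_u$.
\item $M{\Downarrow}$ if and only if $\enc{M}_u{\Downarrow}$ under $\leadsto$.
\end{enumerate}
\end{theorem}

\section{Summary and Related Work}\label{s:disc}

We showed that the translation of \lam{} into \spi{} is correct when the summands of a choice move together.
Under the lazy semantics as published, success sensitivity holds, while the other two criteria fail and survive in branch-wise form.
Like the theorem of~\cite{HPNP}, our results concern linear resources.
We have not treated the unrestricted resources that the appendices of~\cite{HPNP} also consider.

\paragraph{Related Work}
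The calculi and the translation are due to Van den Heuvel et al.~\cite{HPNP}, who build on Caires and P\'erez~\cite{CP}.
Their development also appears in Paulus's thesis~\cite{Thesis}; we know of no other proof of their theorem.
Lock-step reduction is implicit in their proof.
Its soundness case for explicit substitutions has the same reduct in every summand, and its completeness case for \rl{ExSub} keeps all resources outside the choice.
A sequel~\cite{Eager} studies an eager semantics, for which the correspondences are stated up to loss of branches, much as in our Theorem~\ref{t:lazy}.
Paulus et al.~\cite{PNP} treat confluent non-determinism.

The closest work in method is Accattoli's~\cite{Acc}.
For deterministic calculi, he uses $\beta$-reduction at a distance and a lemma that sends evaluation contexts to non-blocking process contexts.
Our rule \rl{Beta} has the form of his, and Lemma~\ref{l:ctx} is the counterpart of his lemma for bags.
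Separating administrative steps from committing ones is a standard technique for encodings; see Peters and Nestmann~\cite{PN} and Van Glabbeek~\cite{vG}.

The ingredients of our semantics are also known.
Multisets of threads go back to Berry and Boudol~\cite{BB}, and branches resemble Girard's slices of proof nets~\cite{Girard}.
Advancing all summands that offer an action is the idea of Baeten and Mauw's delayed choice~\cite{BM}.
A single branch fixes an order on the bags of the substitutions around the head, as rigid resource terms do for all bags~\cite{TAO}.

\begin{thebibliography}{99}
\bibitem{Acc} Accattoli, B.: Evaluating functions as processes. In: TERMGRAPH 2013. EPTCS, vol.~110 (2013). arXiv:1302.6337
\bibitem{BM} Baeten, J.C.M., Mauw, S.: Delayed choice: an operator for joining Message Sequence Charts. In: FORTE 1994
\bibitem{BB} Berry, G., Boudol, G.: The chemical abstract machine. Theor. Comput. Sci. \textbf{96}(1) (1992)
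\bibitem{CP} Caires, L., P\'erez, J.A.: Linearity, control effects, and behavioral types. In: ESOP 2017
\bibitem{Girard} Girard, J.-Y.: Linear logic. Theor. Comput. Sci. \textbf{50} (1987)
\bibitem{vG} van Glabbeek, R.: On the validity of encodings of the synchronous in the asynchronous $\pi$-calculus (2018). arXiv:1802.09182
\bibitem{Gorla} Gorla, D.: Towards a unified approach to encodability and separation results for process calculi. Inf. Comput. \textbf{208}(9) (2010)
\bibitem{Eager} van den Heuvel, B., Nantes-Sobrinho, D., Paulus, J.W.N., P\'erez, J.A.: Typed non-determinism in concurrent calculi: the eager way. In: MFPS 2024. ENTICS, vol.~4 (2024). arXiv:2411.07714
\bibitem{HPNP} van den Heuvel, B., Paulus, J.W.N., Nantes-Sobrinho, D., P\'erez, J.A.: Typed non-determinism in functional and concurrent calculi. In: APLAS 2023. Full version: arXiv:2205.00680
\bibitem{Milner} Milner, R.: Functions as processes. Math. Struct. Comput. Sci. \textbf{2}(2) (1992)
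\bibitem{Thesis} Paulus, J.W.N.: On the Expressivity of Typed Concurrent Calculi. Ph.D. thesis, University of Groningen (2024). arXiv:2408.07915
\bibitem{PNP} Paulus, J.W.N., Nantes-Sobrinho, D., P\'erez, J.A.: Non-deterministic functions as non-deterministic processes. Log. Methods Comput. Sci. \textbf{19}(4) (2023)
\bibitem{PN} Peters, K., Nestmann, U.: Is it a ``good'' encoding of mixed choice? Technical report (2012). arXiv:1201.1410
\bibitem{TAO} Tsukada, T., Asada, K., Ong, C.-H.L.: Generalised species of rigid resource terms. In: LICS 2017
\end{thebibliography}

\appendix

\section{Proof of Correctness under the Lock-step Semantics}\label{a:main}

Here we prove Theorem~\ref{t:main}.

\subsection{Contexts and Redexes}

A run may postpone two kinds of steps: forwarding, and the removal of leftover threads.
We give each a notation.

From now on, evaluation contexts may contain \emph{marks}: we add the clause $E::=\mrk{E}$, and put $\enc{\mrk{M}}_u=\res{v}(\enc{M}_v\pl\fwd{v}{u})$.
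Contexts $L$ have no marks.

\emph{Garbage} $G$ is a possibly empty multiset of pairs of threads of the forms
\[
\none{y}\pl\wait{y}{\emptyset};P,\qquad
\some{y};\out{y}{}\pl\wait{y}{\emptyset};y();\mathbf 0,\qquad
\out{y}{}\pl y();\mathbf 0,
\]
where the name $y$ of each pair occurs nowhere else.
Let $G\pl B=\{G\pl p:p\in B\}$.
Garbage reduces only to garbage, independently of $B$, and $G\pl B\tot^*B$.

\begin{lemma}[Contexts]\label{l:ctx}
For each $E$ there are a name $v$, a multiset of threads $W$, and a set of substitutions $\Sigma$ such that, for all $N$,
\[
\sta{E[N]}_u=\plug{E}{\sta{N}_v},\qquad\text{where}\quad\plug{E}{S}=\{(W\pl p)\sigma: p\in S,\ \sigma\in\Sigma\}.
\]
Number the arguments and marks of $E$ from the hole outwards as $1,\dots,l$, and take names $v=v_0,\dots,v_l=u$.
Then $W$ consists of
\begin{itemize}
\item $\Arg(C,v_{i-1},v_i)$ if number $i$ is an argument $C$;
\item $\fwd{v_{i-1}}{v_i}$ if number $i$ is a mark;
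\item $\Res(N',z)$, with its own name $z$, for each resource $N'$ of a substitution of~$E$.
\end{itemize}
The set $\Sigma$ consists of all maps sending the variables of each substitution of $E$ bijectively to the names of its resources.
\end{lemma}
\begin{proof}
By induction on $E$.
An argument or a mark adds its thread to every branch.
A substitution adds its resources to every branch, and applies each of its bijections.\qed
\end{proof}

We use the following consequences throughout.
Firing the forwarder of a mark is a total step that erases the mark.
All other threads of $W$ are waiting, on distinct private names, so \emph{the sender of any communication in $\plug{E}{S}$ comes from~$S$}.
If the subject is private to $S$, it does not occur in $W$, and the communication is one of $S$ performed inside $\plug{E}{\cdot}$.
Finally, since both sides have the same $W$ and~$\Sigma$,
\begin{equation}\label{e:dist}
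\sta{E[L[H]\,C]}_u=\sta{E[L[H\,C]]}_u .
\end{equation}

\begin{lemma}[Fetching]\label{l:fetch}
If $x$ is free in $E[x]$, then $\sta{E[x]}_u$ has no communication.
If $x$ is bound in $E$ by $\esub{\bag{N_1,\dots,N_n}}{\tl x}$, its communications are exactly the steps to $\sta{E_i[\mrk{N_i}]}_u$ for $1\le i\le n$, where $E_i$ is $E$ with $N_i$ and $x$ removed from that substitution.
\end{lemma}
\begin{proof}
The only sender in the branch for $\sigma$ is $(\some{x};\fwd{x}{v})\sigma$.
It has no partner if $x$ is free.
Otherwise, the step $\some{z_i}$ keeps the branches with $\sigma(x)=z_i$.
In them it replaces the sender and $\Res(N_i,z_i)$ by $\enc{N_i}_{z_i}\pl\fwd{z_i}{v}$, whose state is $\sta{\mrk{N_i}}_v$.
The variable $x$ occurs nowhere else, and the surviving maps $\sigma$ restrict to exactly the maps for $E_i$.\qed
\end{proof}

Call a state \emph{failing} if each thread is waiting or of the form $\none{x}$, and the waiting threads have distinct private subjects, the same in all branches.
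The next lemma is the only place where we compute with bags and sharing.

\begin{lemma}[Redexes]\label{l:redex}
Let $R\red R'$ be an instance of \rl{Beta} with $L=[\cdot]$, or of \rl{ExSub}, \rl{Fail}, or \rl{Cons}.
There are states $\sta{R}_v=S_0,\dots,S_m$ such that:
\begin{enumerate}
\item For $t<m$, every thread of $S_t$ begins with a prefix on a private name.
The only step of $S_t$ is $S_t\tot G_t\pl S_{t+1}$, for some garbage $G_t$.
\item For \rl{Beta}, $S_m=\sta{\mrk{R'}}_v$.
For \rl{ExSub}, $S_m=\sta{R'}_v$.
For \rl{Fail} and \rl{Cons}, $S_m$ is failing and $S_m\tot^*\sta{R'}_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
For \rl{Cons}, take $m=0$ and cancel the argument, or each resource in turn.

For \rl{Beta}, let $R=(\lambda x.M)\,C$, with $M$ a sharing.
The only branch is $\some{a};a(x);\enc{M}_a\pl\Arg(C,a,v)$.
The steps $\some{a}$ and $\out{a}{x}$ lead to $\enc{M}_a\pl\enc{C}_x\pl\fwd{a}{v}$, as required.

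Now let $R=M\shr{x_1,\dots,x_k}{x}\isub{\bag{N_1,\dots,N_n}}{x}$.
For $r\le\min(k,n)$, put $Z_r=\Res(N_1,z_1)\pl\cdots\pl\Res(N_r,z_r)$ and $C_r=\bag{N_{r+1},\dots,N_n}$.
Let $U_r$ be the state with the branches
\[
Z_r\pl\enc{M\shr{\tl x\setminus\mathrm{dom}(\rho)}{x}}_v\,\rho\pl\enc{C_r}_x,
\]
where $\rho$ maps some $r$ variables of $\tl x$ bijectively to $z_1,\dots,z_r$.
Then $U_0=\sta{R}_v$.
From $U_r$, the steps $\some{x}$ and $\out{x}{y}$ are forced.
They leave $Z_r$ alone, and turn the sharing and the bag into
\[
\begin{array}{l@{\quad}l}
r<k:&\wait{y}{\emptyset};y();\mathbf 0\pl\some{x};\wait{x}{\tl w};\Nd_{x_i\notin\mathrm{dom}(\rho)}\,x(x_i);\dots\\
r=k:&\wait{y}{\tl w};y();\enc{M}_v\rho\pl\none{x}\\[4pt]
r<n:&\wait{x}{y,\fv(C_r)};\some{x};\out{x}{z_{r+1}};\big(\Res(N_{r+1},z_{r+1})\pl(\enc{C_{r+1}}_x\pl\none{y})\big)\\
r=n:&\some{y};\out{y}{}\pl\wait{x}{\emptyset};\none{x}
\end{array}
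\]
Here $\tl w=\{v,z_1,\dots,z_r\}\cup(\fv(M)\setminus\tl x)$, which does not depend on $\rho$.
There are four combinations.
\begin{itemize}
\item $r<k$ and $r<n$.
The steps $\some{x}$, $\some{x}$, $\out{x}{z_{r+1}}$ are forced, and extend each $\rho$ in every possible way.
They give $U_{r+1}$, with garbage on $y$.
\item $r=k=n$.
The two threads on $x$ are garbage.
The steps $\some{y}$ and $\out{y}{}$ give $\sta{M\esub{C_0}{\tl x}}_v$, which settles \rl{ExSub}.
If $M$ is a failure, this state is failing, and we cancel $z_1,\dots,z_r$.
\item $r=k<n$.
The state is failing.
We cancel $x$, $y$, and $z_1,\dots,z_r$.
\item $r=n<k$.
The two threads on $y$ are garbage.
After the step $\some{x}$ the state is failing.
We cancel $x$ and $z_1,\dots,z_r$.
\end{itemize}
In each failing case the cancellations are total, and leave the single branch $\nones{v,\fv(M)\setminus\tl x,\fv(C_0)}$, which is $\sta{R'}_v$.\qed
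\end{proof}

\subsection{Completeness}

It suffices to show that $M\red M'$ implies $\sta{M}_u\lock^*\sta{M'}_u$.
For \rl{Fetch}, use Lemma~\ref{l:fetch}.
For the other rules, perform the steps of Lemma~\ref{l:redex} inside the context of the redex, after applying~\eqref{e:dist} in the case of \rl{Beta}.
Then erase the mark, if any, and remove the garbage.\qed

\subsection{Soundness}

A failure can spread in many orders, some of which discard branches.
They all lead to the same state.

\begin{lemma}[Failure]\label{l:fail}
Let $S$ be failing with $S\tot^*\sta{\fail^{\tl y}}_v$.
Let $E^\circ$ be $E$ without its marks, $N=E^\circ[\fail^{\tl y}]\in\Lambda$, and $F=\fail^{\fv(N)}$.
Then $N\red^*F$, and $G\pl\plug{E}{S}\lock^*B$ implies $B\tot^*\sta{F}_u$.
\end{lemma}
\begin{proof}
Garbage evolves independently, so we may assume that $G$ is empty.
Rule \rl{Cons} consumes $E^\circ$ from the inside.
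Hence $N\red^*F$, and $\plug{E^\circ}{S}\tot^*\sta{F}_u$ by Lemma~\ref{l:redex}.
The state $\plug{E^\circ}{S}$ is failing, and a cancellation releases only threads $\none{w}$.
So this run cancels the subjects $a_1,\dots,a_s$ of all the waiting threads, say in that order.

Likewise, the run from $\plug{E}{S}$ to $B$ consists of cancellations and erasures of marks.
Erase the remaining marks by total steps.
Erasing a mark only identifies two names.
So every branch now arises from a branch of $\plug{E^\circ}{S}$ by cancelling a set $A$ of names, the same for all branches.
Within a branch, cancellations never disable each other, and their result depends only on the set of names cancelled.
Therefore cancelling the $a_i\notin A$, in order, is a total run to $\sta{F}_u$.\qed
\end{proof}

Fix $M\in\Lambda$.
A \emph{marked reduct} is a term that becomes a reduct of $M$ when its marks are erased.
We claim that every state reachable from $\sta{M}_u$ has one of these forms:
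\begin{enumerate}
\item[(a)] $G\pl\sta{E[H]}_u$, where $H$ is a head and $E[H]$ is a marked reduct;
\item[(b)] $G\pl\plug{E}{S_t}$, where $S_t$ is as in Lemma~\ref{l:redex}, $t<m$, and $E[R']$ is a marked reduct;
\item[(c)] a reduct of a state $G\pl\plug{E}{S}$ as in Lemma~\ref{l:fail}, where $E[\fail^{\tl y}]$ is a marked reduct.
\end{enumerate}
The initial state has form (a), and form (c) is closed under steps.
Forms (a) and (b) are preserved by steps of $G$ and by erasing marks.
Any other step from them is a communication whose sender comes from the hole.

In (b), its subject is private to $S_t$, so it is the unique step of $S_t$.
It leads to (b) if $t+1<m$, and otherwise to (a) or (c).

In (a), we inspect $H$.
\begin{itemize}
\item If $H=\checkmark$, there is no sender.
\item If $H$ is a variable, Lemma~\ref{l:fetch} and rule \rl{Fetch} give (a) again.
\item If $H$ is a failure, the state already has form (c).
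\item If $H$ is an intermediate substitution, the state already has form (b), with $t=0$.
\item If $H$ is an abstraction, its prefix $\some{v}$ has a partner only if $E=E'[L\,C]$.
Then, by~\eqref{e:dist} and rule \rl{Beta}, the state has form (b), with context $E'[L]$, redex $H\,C$, and $t=0$.
\end{itemize}
This proves the claim.

From each form, total steps lead to $\sta{M'}_u$ for some reduct $M'$ of $M$.
In (a), remove the garbage and the marks.
In (b), first finish the run of Lemma~\ref{l:redex}.
In (c), apply Lemma~\ref{l:fail}.\qed

\subsection{Success Sensitivity}

By Lemma~\ref{l:ctx}, $\sta{N}_u$ is successful exactly when $N$ is.
So $M{\Downarrow}$ implies $\sta{M}_u{\Downarrow}$ by completeness.
Conversely, let $\sta{M}_u\lock^*B$ with $B$ successful.
By soundness, $B\tot^*\sta{M'}_u$ for a reduct $M'$ of $M$.
Total steps discard no branch, and no step consumes a thread $\checkmark$.
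Hence $M'$ is successful.\qed

\section{Proofs for the Lazy Semantics}\label{a:lazy}

\subsection{Same Branches}\label{a:same}

A process is \emph{linear} if all its subprocesses satisfy the following conditions.
The two sides of a parallel composition or of an output share no free name, those of $\res{x}(P\pl Q)$ share exactly $x$, and those of a choice have the same free names.
A forwarder has two distinct names.
Finally,
\[
\begin{array}{l@{\qquad}l}
y\in\fn(P),\ x\in\fn(Q)\text{ in }\out{x}{y};(P\pl Q),& x,y\in\fn(P)\text{ in }x(y);P,\\
x\in\fn(P)\text{ in }\some{x};P,& x\notin\fn(P)\text{ in }x();P,\\
\fn(P)=\{x\}\uplus\tl w\text{ in }\wait{x}{\tl w};P.
\end{array}
\]
By induction along Figure~\ref{f:enc}, $\enc{M}_u$ is linear for $M\in\Lambda$, with free names $u$ and $\fv(M)$.
By inspection, each law of $\equiv$ and each rule of $\leadsto$ preserves linearity and free names, and each law of $\equiv$ preserves $\br$.
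A free name of a linear process is free in exactly one thread of each branch.

We also assign a \emph{weight} to processes.
The weight of $\mathbf 0$ is $1$.
Weights add over $\sqcap$ and multiply over both forms of parallel composition.
A thread weighs twice its continuation (taken to be $\mathbf 0$ if there is none), except that the factor is $2^{|\tl w|+1}$ for $\wait{x}{\tl w}$.
Each axiom of $\leadsto$ lowers the weight.
Distributing a choice preserves it, as do the laws of $\equiv$ other than idempotence.

\begin{lemma}\label{l:transfer}
Let $P$ be linear.
\begin{enumerate}
\item If $P\leadsto P'$, then some branch of $P$ has a step, and every branch of $P'$ arises from a branch of $P$ by at most one step.
\item If $p\in\br(P)$ and $p\to_\alpha p'$, then $P\leadsto P'$ for some $P'$ of smaller weight with $p'\in\br(P')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We use induction on the derivation.
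Each axiom performs the corresponding step in every branch; for \rl{Id}, note that $x$ does not occur in $\cC_i$, by linearity.
Rule \rl{Dist} and $\equiv$ preserve branches, and \rl{Prune} only removes some.
A context $\cN$ adds threads and branches that take no part in the step.

(2) Let $x$ be the subject of $\alpha$, or the name it eliminates.
Without using idempotence, write $P\equiv\cN[\res{x}(P_1\pl P_2)]$, where the restriction is the one that binds $x$ in $p$.
By linearity, the two threads of a communication lie on opposite sides of it.
Rule \rl{Dist} lets us replace each $P_i$ by a choice of processes without unguarded choices.
Each summand is then some $\cC[T]$, where $T$ is its only thread with $x$ free.
Using \rl{Prune}, delete the summands whose $T$ begins differently from the thread of $p$ on that side; for a forwarder step, do so only on the side of the forwarder.
The axiom for $\alpha$ now applies, and its result, placed in $\cN$, has the branch $p'$.
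The axiom lowers the weight, and nothing before it raises the weight.\qed
\end{proof}

By Lemma~\ref{l:transfer}, the branches of the lazy reducts of $P$ are exactly those obtained from $\br(P)$ by steps $\to_\alpha$.
By definition, the same holds for the lock-step reducts.
This proves Theorem~\ref{t:same}.

\subsection{Branch-wise Correctness}\label{a:transfer}

We prove the three parts of Theorem~\ref{t:lazy}.

(1) By Theorems~\ref{t:same} and~\ref{t:main}, each branch $p_i$ of $\sta{M'}_u$ is a branch of some lazy reduct $P_i$ of $\enc{M}_u$.
Since $\enc{M}_u\equiv\Nd_i\enc{M}_u$, we can take $P\equiv\Nd_iP_i$.

(2) Applying Lemma~\ref{l:transfer}(2) as long as possible, we reach a process $P'$ in which no branch has a step.
Let $p\in\br(P')$.
By Theorem~\ref{t:same}, $p$ belongs to a state $B$ reachable from $\sta{M}_u$.
By Theorem~\ref{t:main}, $B\tot^*\sta{M'}_u$ for a reduct $M'$ of $M$.
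As $p$ has no step, this total run is empty, so $p\in\sta{M'}_u$.

(3) Success is witnessed by a single branch, so Theorems~\ref{t:same} and~\ref{t:main} apply directly.\qed

\subsection{Counterexamples}\label{a:false}

We prove Proposition~\ref{p:false}.
Neither example depends on Remark~\ref{r:source} or on the treatment of $\checkmark$.
Put $F=\fail^\emptyset$, $D_1=\bag{}$, $D_2=\bag{F}$, and
\[
V_i=\lambda b.(a_1\,D_i)\shr{}{b},\qquad A_i=\lambda a.V_i\shr{a_1}{a}\qquad(i=1,2).
\]
The terms $M$ below are closed, and well-formed in the system of~\cite{HPNP}.
In that system $F$ has every type, and a term of type $\sigma^j\to\tau$ accepts a bag of any number of terms of type $\sigma$.
With $\tau=\omega\to\mathbf{unit}$, give $a_1,w_1,w_2,V_i$ the type $\tau$, and give $x_1,x_2,A_i$ the type $\tau^1\to\tau$.

\paragraph*{Weak Soundness.}
Let
\[
N=(x_1\bag{x_2\bag{w_1,w_2}})\esub{\bag{A_1,A_2}}{x_1,x_2},\qquad M=N\esub{\bag{F,F}}{w_1,w_2}.
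\]
In $\enc{N}_u$, rules \rl{Prune} and \rl{Some} fetch $A_i$ and leave no choice with more than one summand.
From there, the steps that simulate \rl{Fetch}, \rl{Beta}, and \rl{ExSub} are instances of the lazy axioms.
So $\enc{N}_u\leadsto^*P_i$, where $P_i$ has one branch, made of two waiting threads and a renamed copy of $\enc{V_i}_u$.

The process $\enc{M}_u$ has two summands $\enc{N}_u\rho_1$ and $\enc{N}_u\rho_2$.
Reducing them separately, we reach
\[
P=\res{z_1}\big(\Res(F,z_1)\pl\res{z_2}(\Res(F,z_2)\pl(P_1\rho_1\sqcap P_2\rho_2))\big).
\]
In both branches of $P$, the only thread that is not waiting has the public subject $u$.
So $P$ is irreducible, by Lemma~\ref{l:transfer}(1).
These two threads, $\enc{V_1}_u$ and $\enc{V_2}_u$ up to names, have different nesting depths of prefixes, and $\equiv$ preserves that depth.
But the translation of a head has a single branch, so by Lemma~\ref{l:ctx} all branches of any $\enc{M'}_u$ are equal up to names.
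Hence $P\not\equiv\enc{M'}_u$ for every reduct $M'$ of $M$.
The argument looks only at branches, so adding distributive laws for choice to the equivalence would not help.

\paragraph*{Completeness.}
Let $V=\lambda b.(x_1\bag{x_2\bag{}})\shr{}{b}$, and consider the step
\[
M=V\shr{x_1,x_2}{x}\isub{\bag{A_1,A_2}}{x}\;\red\;V\esub{\bag{A_1,A_2}}{x_1,x_2}=M'.
\]
Call a restriction $\res{z}$ \emph{mixed} if it binds the subject of a thread $\Res(A_2,z)$, and $z$ stands for $x_1$ in one copy of $\enc{V}_u$ and for $x_2$ in another.
The process $\enc{M'}_u$ has a mixed restriction, and so does every process congruent to it.
We show that no lazy reduct of $\enc{M}_u$ has one.

By Theorem~\ref{t:same}, every branch follows the run of Lemma~\ref{l:redex}, which ends in the irreducible state $\sta{M'}_u$.
So \rl{Id} is never used.
The other rules, and the laws of $\equiv$, may copy and delete occurrences of a restricted name.
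They never bring occurrences bound by two different restrictions under a single one.

In the round of Lemma~\ref{l:redex} with $r=1$, the sharing has already received $z_1$, and it sends $y$.
Rule \rl{Com} gives each sender its own restriction $\res{x}(Q_i\pl\cdots)$.
Under this restriction just one variable, say $x_j$, remains to be received.
The name of $A_2$ is later sent along a copy of such a restriction, so all its receivers substitute it for the same $x_j$.
The restriction created for that name is therefore not mixed, and cannot become so.
Hence no reduct of $\enc{M}_u$ is congruent to $\enc{M'}_u$.\qed

\end{document}
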